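# The optimal time of orbital stability for traveling waves of the cubic Schrödinger equation on the Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long the traveling waves of the focusing energy-critical Schrödinger equation on the Heisenberg group remain orbitally stable. Fix a speed $1/\sqrt3<|\beta|<1$. With no symmetry assumption, a perturbation of size $\varepsilon$ in the energy space stays of size $O(\varepsilon)$ up to time $c\,\varepsilon^{-2}\log^2(1/\varepsilon)$, for every admissible weak solution. This time is optimal, including the logarithm. For some perturbation of size $\varepsilon$, every admissible solution concentrates and loses the wave before time $C\varepsilon^{-2}\log^2(1/\varepsilon)$.

## 1 Introduction

### 1.1 Motivation

This paper deals with the equation
$$
i\partial_tu-\Delta u=|u|^2u,\qquad u(0)=u_0,\qquad (t,x,y,s)\in\mathbb R\times\mathbb H^1,\tag{1.1}
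$$
where $\Delta$ is the sub-Laplacian of the Heisenberg group. The linear flow does not disperse [1], and the usual Cauchy theory in the energy space $\dot H^1$ is unavailable. Gassot [6] constructed ground state traveling waves of every speed $\beta\in(-1,1)$ and proved their uniqueness for $\beta$ near $1$. In [7, Theorem 1.3] she stated a conditional stability theorem: for $\beta$ near $1$, radial data near the wave generate *some* weak solution which remains near its orbit for all times.

One would like this to hold for *every* reasonable solution. The obstacle is the scaling symmetry. The conservation laws keep a solution near the orbit, but they do not prevent its scale from reaching zero in finite time. We show that this does happen, and we find the shortest time in which it can happen.

### 1.2 Main results

Set $w=x^2+y^2-is$, $D_s=-i\partial_s$, and
$$
Q_\beta=\sqrt{1-\beta^2}\,(1+w)^{-\frac{1+\beta}2}(1+\bar w)^{-\frac{1-\beta}2}.
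$$
Then $Q_\beta(x,y,s+\beta t)$ solves (1.1). For $\beta$ near $1$ it is, up to symmetries, the wave denoted by $\sqrt{1-\beta}\,Q_\beta$ in [7]; see the Appendix. We write $\|\cdot\|$ for the $\dot H^1$ norm and
$$
[u]_\lambda=\lambda^{-1}u(x/\lambda,y/\lambda,s/\lambda^2).
$$
The orbit $\mathcal Q_\beta$ is generated by these dilations, phase rotations and left translations. The distance to it in $\dot H^1$ is $d(u,\mathcal Q_\beta)$. Energy and momentum combine into
$$
E_\gamma(u)=\tfrac12\|u\|^2-\tfrac\gamma2P(u)-\tfrac14\|u\|_{L^4}^4,\qquad P(u)=\int D_su\,\bar u .
$$

**Definition 1.1.** A weakly continuous $u:[0,\infty)\to\dot H^1$ solving (1.1) in distributions is *admissible* if, for all $t\ge0$,
$$
E_\gamma(u(t))\le E_\gamma(u_0)\ \text{ for }|\gamma|\le\tfrac{1+|\beta|}2,\qquad \|u(t)\|\le\|Q_\beta\|+\delta_* .
$$
Here $\delta_*>0$ is a small constant depending only on $\beta$.

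The second condition is there because the energy is not coercive. By Lemma 3.1, both conditions hold for data near $Q_\beta$ whenever $u$ is strongly continuous and conserves energy and momentum.

**Theorem 1.2 (Stability).** *Let $1/\sqrt3<|\beta|<1$. There are $c,C,\varepsilon_0>0$ with the following property. If $\|u_0-Q_\beta\|\le\varepsilon\le\varepsilon_0$, then (1.1) has a global admissible solution, and every admissible solution satisfies*
$$
d(u(t),\mathcal Q_\beta)\le C\varepsilon\qquad\text{for }0\le t\le c\,\varepsilon^{-2}\log^2(1/\varepsilon).
$$

**Theorem 1.3 (Optimality of the time).** *Let $1/\sqrt3<|\beta|<1$. For every small $\varepsilon>0$ there are a time $T\le C\varepsilon^{-2}\log^2(1/\varepsilon)$ and a radial solution $u\in\mathcal C([0,T),H^3)$ such that $\|u(0)-Q_\beta\|\le\varepsilon$ and*
$$
\big\|u(t)-[Q_\beta]_{\lambda(t)}(x,y,s+s(t))\big\|\le\varepsilon,\qquad\lambda(t)\asymp(1-t/T)^{7/4},
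$$
*for some function $s(t)$. Every admissible solution $\tilde u$ with the same data, radial or not, equals $u$ on $[0,T)$ and satisfies $\|\tilde u(T)\|\le\varepsilon$. In particular $d(\tilde u(T),\mathcal Q_\beta)\ge\|Q_\beta\|-\varepsilon$.*

Thus the first time at which an $\varepsilon$-perturbation can leave a fixed small neighborhood of the orbit is of exact order
$$
\varepsilon^{-2}\log^2(1/\varepsilon).
$$

Compared with [7], Theorem 1.2 applies to all admissible solutions and to non-radial data, with a linear bound and an explicit range of speeds. It holds on a finite time interval, and Theorem 1.3 shows that this is unavoidable.

The last point conflicts with the argument of [7], whose arXiv version we use. The frequency-truncated solutions built there do stay near the orbit for all times. Their scale is then controlled, in parts 3.4 and 4.3, through a bound on $\partial_t(T_XU)$ that is uniform in the symmetry $T_X$. But a dilation also rescales time, so the equation for $T_XU$ carries a factor $\alpha^{-2}$, and the bound is not uniform. Limits of the truncated solutions are admissible (part 3.1). For the data of Theorem 1.3, they therefore leave the orbit.

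The statement of [7, Theorem 1.3] allows arbitrary weak solutions. We do not decide whether a non-admissible one can remain near the orbit; if so, weak solutions are not unique. We also do not treat the speeds $|\beta|\le1/\sqrt3$ or the limiting equation of [7]. The number $1/\sqrt3$ is what the classical convexity criterion [8, 18] gives here. The point of the present paper is the time scale.

The lower bound comes from the mass. The wave carries a mass of about $\lambda^2\log(1/\varepsilon)$ at frequencies above $\varepsilon$. We prove that at most $O(\varepsilon\sqrt t)$ of it can cross that frequency by time $t$. For the upper bound, we construct radiation of size $\varepsilon$ which removes the mass at this maximal rate.

### 1.3 Comparison with other equations

Bubbling with a prescribed rate goes back to Krieger, Schlag and Tataru [12]. For Schrödinger maps, see Perelman [15] and Merle, Raphaël and Rodnianski [14]. For the energy-critical Schrödinger equation on $\mathbb R^3$, see Schmid [17] and Kim [11]. Jendrej, Lawrie and Rodriguez [10] drive the concentration of a wave map by prescribed radiation.

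We borrow from these works the matching of an inner and an outer expansion. We also use Merle's compactness scheme [13], the mixed energy–virial functionals of Raphaël–Szeftel [16] and Jendrej [9], and a relative energy argument in the spirit of Struwe [19]. No dispersive estimate is available to us. On the other hand, holomorphic functions of $w$ are merely transported by the linear flow, and this lets us solve the matching condition exactly.

Section 2 fixes notation and studies the linearized operator. Sections 3 and 4 prove Theorems 1.2 and 1.3.

## 2 Notation

### 2.1 The Heisenberg group

We use the group law of [7], with $X=\partial_x+2y\partial_s$, $Y=\partial_y-2x\partial_s$ and $\Delta=\frac14(X^2+Y^2)$. The map $(x,y,s)\mapsto(x,-y,-s)$ changes $\beta$ into $-\beta$, so we assume $\beta>0$. Set
$$
\langle u,v\rangle=\operatorname{Re}\int u\bar v,\qquad\|u\|_p=\|u\|_{L^p},\qquad f(u)=|u|^2u,\qquad L_\gamma=-\Delta-\gamma D_s .
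$$
The derivatives $f',f''$ are real derivatives. The following facts are standard [2, 3, 4].

- We have $|D_s|\le-\Delta$ in the joint functional calculus. So $D_s:\dot H^1\to\dot H^{-1}$ is bounded, and $L_\gamma$ is comparable to $-\Delta$ for $|\gamma|<1$.
- We have $\|u\|_4\lesssim\|u\|$ and $\|u\|_\infty^2\lesssim\|u\|\,\|u\|_{\dot H^3}$, and $H^3$ is an algebra. Hence (1.1) is locally well-posed in $H^3$, with conservation of mass, energy and momentum.
- For $|\gamma|<1$, $L_\gamma$ is hypoelliptic and its heat kernel is a Schwartz function. If $\delta_0$ is the Dirac mass, then
$$
\|k(L_\gamma)\delta_0\|_2^2=c_\gamma\int_0^\infty|k(\mu)|^2\mu\,d\mu,\qquad\|k(L_\gamma)F\|_2\le\|F\|_1\|k(L_\gamma)\delta_0\|_2 .\tag{2.1}
$$

We view radial functions as functions of $w=r-is$, where $r=x^2+y^2\geq 0$. We write $\nabla=(\partial_r,\partial_s)$ and $w\cdot\nabla=r\partial_r+s\partial_s$. The Haar measure is $\pi\,dr\,ds$, and $\|u\|^2=\int r|\nabla u|^2$. The generator of dilations is $\Lambda=w\cdot\nabla+\frac12$, so that $\lambda\partial_\lambda[u]_\lambda=-2\Lambda[u]_\lambda$.

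The vector field $\frac r{|w|}(1,0)+\frac r{|w|^2}(r,s)$ has divergence at least $1/|w|$. This gives Hardy's inequality and a multiplier bound for radial functions:
$$
\int\frac{|u|^2}{|w|}\lesssim\|u\|^2,\qquad\|hu\|\lesssim\big(\|h\|_\infty+\||w|\nabla h\|_\infty\big)\|u\| .\tag{2.2}
$$

### 2.2 The linearized operator

Let $\mathcal L_\beta=L_\beta-f'(Q_\beta)$. Let $K_1,\dots,K_5$ be the images of $Q_\beta$ under $i$, $\Lambda$, $\partial_s$ and the two right-invariant horizontal fields. Fix $Y_j\in\mathcal C_c^\infty$, smooth in $\beta$, with $\langle K_j,Y_k\rangle=\delta_{jk}$. We take $Y_1,Y_2,Y_3$ radial and $Y_4,Y_5$ odd in $(x,y)$.

**Lemma 2.1.** *The profile solves $L_\beta Q_\beta=f(Q_\beta)$, and*
$$
\mathsf d(\beta):=E_\beta(Q_\beta)=\tfrac{\pi^2}{16}(1-\beta^2)^2,\qquad p(\beta):=P(Q_\beta)=-2\mathsf d'(\beta).
$$
*The operator $\mathcal L_\beta:\dot H^1\to\dot H^{-1}$ is Fredholm, with kernel spanned by the $K_j$, and*
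$$
\langle f''(Q_\beta)(K,K'),K''\rangle=0\qquad\text{for }K,K',K''\in\ker\mathcal L_\beta.\tag{2.3}
$$
*If $\beta>1/\sqrt3$, then, locally uniformly in $\beta$,*
$$
\langle\mathcal L_\beta v,v\rangle+C\langle v,D_sQ_\beta\rangle^2\ \ge\ 0,\tag{2.4}
$$
*and the left side is at least $c_*\|v\|^2$, with $c_*>0$, when $\langle v,Y_j\rangle=0$ for all $j$.*

*Proof.* As in [5, 6], we pass to the sphere. Put $a_\pm=(1\pm\beta)/2$, $z=x+iy$ and $Z=\partial_z+i\bar z\partial_s$. Then
$$
L_\beta=-a_+Z\bar Z-a_-\bar ZZ,\qquad\bar Zw=0,\qquad Zw=2\bar z.
$$
Direct computation gives the equation and $\|Q_\beta\|_4^4=4\pi^2a_+^2a_-^2$. The formulas for $\mathsf d$ and $p$ follow.

The Cayley transform $\xi=(2z,1-w)/(1+w)\in\mathbb S^3$ sends $|Q_\beta|^4\,dx\,dy\,ds$ to a multiple of the surface measure. It sends $Z$ to $2(1+\bar w)(1+w)^{-2}\mathcal Z$, where $\mathcal Z=\bar\xi_2\partial_{\xi_1}-\bar\xi_1\partial_{\xi_2}$. By the Leibniz rule,
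$$
L_\beta(Q_\beta h)=f(Q_\beta)\,\big(1-a_-^{-1}\mathcal Z\bar{\mathcal Z}-a_+^{-1}\bar{\mathcal Z}\mathcal Z\big)h .
$$
On spherical harmonics of bidegree $(j,k)$ we have $-\bar{\mathcal Z}\mathcal Z=j(k+1)$ and $-\mathcal Z\bar{\mathcal Z}=k(j+1)$. So $\langle\mathcal L_\beta(Q_\beta h),Q_\beta h\rangle$ is a positive multiple of
$$
\mathcal B(h)=\sum_{j,k}(\mu_{jk}-2)\|h_{jk}\|_2^2-\operatorname{Re}\int h^2,\qquad\mu_{jk}=\Big(1+\frac j{a_+}\Big)\Big(1+\frac k{a_-}\Big).
$$
This form couples only $h_{jk}$ and $\overline{h_{kj}}$.

- On constants it is a positive multiple of $-(\operatorname{Re}h)^2$.
- On $(h_{10},\overline{h_{01}})$ its matrix is $\begin{pmatrix}a_-/a_+&-1\\-1&a_+/a_-\end{pmatrix}$, which is nonnegative of rank one.
- On the blocks with $j+k\ge2$ it is at least $\frac13\sum\mu_{jk}\|h_{jk}\|_2^2$. If $jk\ne0$, use $\mu_{jk}\ge9$. If $k=0$, use $2|\sigma\tau|\le\frac{a_-}{a_+}\sigma^2+\frac{a_+}{a_-}\tau^2$.

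Hence $\mathcal L_\beta$ has one negative direction and a five-dimensional kernel, and it is coercive on a complement of these. The $K_j$ are independent elements of the kernel, so they span it.

Every $K$ in the kernel is tangent to a curve of solutions. Differentiating twice along this curve shows that $f''(Q_\beta)(K,K)$ lies in the range of $\mathcal L_\beta$. This gives (2.3) by polarization.

Finally, $\mathcal L_\beta\partial_\beta Q_\beta=D_sQ_\beta$, and
$$
\langle D_sQ_\beta,\partial_\beta Q_\beta\rangle=\tfrac12p'(\beta)=\tfrac{\pi^2}4(1-3\beta^2)<0
$$
when $\beta>1/\sqrt3$. The hyperplane $\langle v,D_sQ_\beta\rangle=0$ is therefore $\mathcal L_\beta$-orthogonal to a negative vector. It contains the kernel, and $\mathcal L_\beta$ is coercive on it modulo the kernel. ∎

From now on $\beta\in(1/\sqrt3,1)$ is fixed, and $Q=Q_\beta$, $L=L_\beta$, $\mathcal L=\mathcal L_\beta$.

## 3 Orbital stability on the optimal time scale

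### 3.1 Construction of admissible solutions

**Lemma 3.1.** *There is $\delta_1>0$ with the following property. Suppose that $\|u_0-Q\|\le\varepsilon\le\delta_1$, that $d(u,\mathcal Q_\beta)\le\delta_1$, and that $E_\gamma(u)\le E_\gamma(u_0)$ for $|\gamma|\le\frac{1+\beta}2$. Then $d(u,\mathcal Q_\beta)\le C\varepsilon$.*

*Proof.* Since $p'(\beta)\ne0$, the implicit function theorem gives a symmetry $\mathsf g$ and a speed $\gamma$ near $\beta$ with $u=\mathsf g(Q_\gamma+v)$, where $v$ is small and orthogonal to $D_sQ_\gamma$ and to the $Y_j$. By Lemma 2.1,
$$
\mathsf d(\gamma)+\tfrac{c_*}4\|v\|^2\le E_\gamma(u)\le E_\gamma(u_0)\le\mathsf d(\beta)+\mathsf d'(\beta)(\gamma-\beta)+C\varepsilon^2+C\varepsilon|\gamma-\beta| .
$$
As $\mathsf d''(\beta)>0$, we get $\|v\|+|\gamma-\beta|\lesssim\varepsilon$. ∎

Let $\Pi_n=\mathbf 1_{[1/n,n]}(-\Delta)$; the projectors of [7] work equally well. Solve
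$$
i\partial_tu_n-\Delta u_n=\Pi_nf(u_n),\qquad u_n(0)=\Pi_nu_0 .
$$
This is an ordinary differential equation in $\Pi_n\dot H^1$, and it conserves every $E_\gamma$. By Lemma 3.1 and continuity, $u_n$ is global and $d(u_n(t),\mathcal Q_\beta)\le C\varepsilon$ for large $n$. By the theorems of Ascoli and Rellich, a subsequence converges weakly at each time to a weak solution $u$, and $\|u(t)\|\le\|Q\|+C\varepsilon$.

Fix $t$ and write $u_n(t)=\mathsf g_nQ+O(\varepsilon)$. After extraction, there are two cases.

- If $\mathsf g_n$ converges, then $\|u_n(t)-u(t)\|\lesssim\varepsilon$, so $E_\gamma(u_n(t)-u(t))\ge0$. The Brezis–Lieb lemma gives $E_\gamma(u(t))\le E_\gamma(u_0)$.
- Otherwise $\mathsf g_nQ\rightharpoonup0$, and $\|u(t)\|\lesssim\varepsilon$. The same inequality holds because $E_\gamma(Q)=\mathsf d(\beta)+\mathsf d'(\beta)(\gamma-\beta)>0$ for $\gamma\le\frac{1+\beta}2$.

Thus $u$ is admissible.

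### 3.2 Modulation

Let $u$ be any admissible solution. Put $\ell=\log(1/\varepsilon)$ and $T=c\,\varepsilon^{-2}\ell^2$, with $c\leq 1$ to be chosen. In the frame moving at speed $\beta$, the equation reads $\partial_tu=i(Lu-f(u))$. Write
$$
u(t)=\mathsf g(t)(Q+v(t)),\qquad\langle v,Y_j\rangle=0,
$$
where $\mathsf g(t)$ has scale $\lambda(t)$ and center $(z(t),s(t))$. Pairings of $u$ with test functions are $\mathcal C^1$ in time, hence so is $\mathsf g$. Let $[0,T_1)\subset[0,T]$ be the maximal interval on which this decomposition holds with $\|v\|\le C_1\varepsilon$ and $\frac12\le\lambda\le2$. Here $C_1$ is a large constant.

Let $\mathfrak g_j$ be the generators with $\mathfrak g_jQ=K_j$, and let $m_j$ be the components of $\mathsf g^{-1}\dot{\mathsf g}$. Then
$$
\partial_tv=i\lambda^{-2}\big(\mathcal Lv+O(|Q||v|^2+|v|^3)\big)-\sum m_j\,\mathfrak g_j(Q+v).
$$
Pairing with the $Y_j$ gives $|m_j|\lesssim\varepsilon$. In particular $\mathsf g$ has a limit at $T_1$, and the implicit function theorem extends it slightly beyond $T_1$. Near $T_1$, weak continuity and the bound $\|u\|\le\|Q\|+\delta_*$ give $\|v\|^2\lesssim\delta_*$. For small $\delta_*$, Lemma 3.1 applies, and then $\|v\|\lesssim d(u,\mathcal Q_\beta)\lesssim\varepsilon$ with constants independent of $C_1$. So $T_1<T$ is possible only if $\lambda$ reaches $\frac12$ or $2$.

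We also need to locate the center. Let $\chi$ be a radial cutoff to $|w|\lesssim\varepsilon^{-2}$, and let $j\in\{4,5\}$. Since $K_j=O(\langle w\rangle^{-3/2})$,
$$
\|\chi K_j\|_{4/3}+\|\mathfrak g_k(\chi K_j)\|_{4/3}\lesssim\ell,\qquad\|\mathcal L(\chi K_j)\|_{4/3}\lesssim\varepsilon^2 .
$$
By parity, $\langle K_k,i\chi K_j\rangle=0$ for $k\le3$. The commutator of the two right-invariant fields gives $\langle K_4,iK_5\rangle=\pm2p(\beta)\ne0$.

Pairing the equation with $i\chi K_j$ therefore shows that $m_4$ and $m_5$ are time derivatives of $O(\varepsilon\ell)$ quantities, up to errors $O(\varepsilon^2\ell)$. We have $\dot z=\pm\lambda(m_4+im_5)$, $|\dot\lambda|\lesssim\varepsilon$ and $|\dot s|\lesssim\varepsilon(1+|z|)$. Integration gives
$$
|z(t)|\lesssim\ell^3,\qquad|s(t)|\lesssim\varepsilon^{-1}\ell^5\qquad\text{on }[0,T_1].\tag{3.1}
$$

### 3.3 Transfer of mass between frequencies

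Let $\Pi=\mathbf 1_{[0,\varepsilon^2]}(L)$ and $M(t)=\|(1-\Pi)u(t)\|_2^2$.

**The mass measures the scale.** Since $Q=L^{-1}f(Q)$ with $f(Q)\in L^1$, (2.1) gives
$$
\|\Pi Q\|\lesssim\varepsilon,\qquad\|(1-\Pi)Q\|_{\dot H^{-1}}\lesssim\varepsilon^{-1},\qquad\|\mathbf 1_{[\varepsilon^2/4,4\varepsilon^2]}(L)Q\|_2\lesssim1 .
$$
Put $\mathcal M=\|(1-\Pi)Q\|_2^2$. On $\{|w|\le\varepsilon^{-2}\}$, the square of the $L^2$ norm of $Q$ is comparable to $\ell$, while that of $\Pi Q$ is $O(1)$ by Hölder's inequality. So $\mathcal M\gtrsim\ell$. By scaling and $\|v\|\lesssim\varepsilon$,
$$
M(t)=\lambda(t)^2\mathcal M+O(1),\qquad\|\Pi u(t)\|\lesssim\varepsilon .\tag{3.2}
$$

**The nonlinearity acts as a point source.** Write $\Pi=e^{-L/\varepsilon^2}(e^{L/\varepsilon^2}\Pi)$ and use the heat kernel. This gives $\|\Pi h\|_\infty\lesssim\varepsilon\|h\|$ and $\|X\Pi h\|_\infty+\|Y\Pi h\|_\infty\lesssim\varepsilon^2\|h\|$. By duality,
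$$
\|\Pi F\|_{\dot H^{-1}}\lesssim\varepsilon\|F\|_1,\qquad\Big\|\Pi\Big(F-\delta_0\int F\Big)\Big\|_{\dot H^{-1}}\lesssim\varepsilon^2\int|w|^{1/2}|F| .
$$
In $f(Q+v)-f(Q)$, the linear term is $O(\varepsilon)$ in $L^1$, and the other terms are $O(\varepsilon^2)$ in $L^{4/3}$. With (3.1), we obtain
$$
\Pi f(u(t))=a(t)\,\Pi\delta_0+O_{\dot H^{-1}}(\varepsilon^{3/2}\ell^3),\qquad|a(t)|\lesssim1 .
$$
Let $J(t)=\int_0^te^{-i\tau L}\Pi f(u(\tau))\,d\tau$. By (2.1) and Plancherel's theorem in time,
$$
\Big\|\int_0^ta(\tau)e^{-i\tau L}\Pi\delta_0\,d\tau\Big\|_{\dot H^{-1}}^2\lesssim\int_0^\infty\Big|\int_0^ta(\tau)e^{-i\tau\mu}d\tau\Big|^2d\mu\lesssim T .
$$
Hence $\|J(t)\|_{\dot H^{-1}}\lesssim\sqrt T+T\varepsilon^{3/2}\ell^3\lesssim\sqrt T$.

**The flux.** The function $(1-\Pi)u$ is bounded in $H^1$, and its time derivative is bounded in $H^{-1}$. So $M$ is absolutely continuous. Using $\langle u,if(u)\rangle=0$ and $\Pi u(t)=e^{itL}(\Pi u_0-iJ)$, we find
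$$
\dot M=2\langle\Pi u,if(u)\rangle=2\langle\Pi u_0-iJ,i\dot J\rangle .
$$
Integration gives
$$
M(t)-M(0)=\big\langle\Pi u_0+e^{-itL}\Pi u(t),\,iJ(t)\big\rangle=O(\varepsilon\sqrt T).
$$
By (3.2), $|\lambda(t)^2-\lambda(0)^2|\lesssim\ell^{-1}+\sqrt c$. For small $c$ and $\varepsilon$, this forces $T_1=T$. Theorem 1.2 is proved. ∎

## 4 Collapse on the same time scale

All functions in parts 4.1–4.4 are radial. We reverse time, so that the wave emerges from scale zero at $t=0$. For a small parameter $\nu>0$ and $0<t\le1$, set
$$
\varrho(t)=t^{7/4}e^{-t^{1/4}},\qquad\lambda=\nu\varrho,\qquad\omega=\frac{2\dot\lambda}\lambda\in\Big[\frac3t,\frac4t\Big],\qquad b=\frac{\lambda^2}t\asymp\nu^2t^{5/2},
$$
$$
\ell=|\log b|,\qquad\eta=\nu|\log\nu|,\qquad q=\frac\lambda{\lambda^2+|w|},\qquad\mathfrak l=\log\frac t{|w|}.
$$
We write $A\lessapprox B$ for $A\lesssim\ell^CB$. A term $o(1)$ tends to zero as $\nu\to0$, uniformly in $t$.

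Let $\kappa=(1-\beta)/4$ and $\mathcal I=\{|w|\le\kappa t\}$. Fix a smooth function $\zeta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $\zeta_j=\zeta(2^j|w|/\kappa t)$. The symbol $\mathsf D$ stands for any of the operators $(t\partial_t)^j|w|^k\nabla^k$. We often use
$$
\|q\|_{L^{4/3}(\mathcal I)}\lesssim\lambda\sqrt t,\qquad\|q^2\|_{4/3}+\int q^3\lesssim\lambda,\qquad\|q\|_{L^4(|w|\gtrsim t)}\lesssim\sqrt b .
$$

### 4.1 Construction of an approximate solution

**Proposition 4.1.** *There are a real function $\gamma(t)$ and a function $U\in\mathcal C((0,1],H^3)\cap\mathcal C^1((0,1],H^1)$, bounded in $L^2$, with the following properties. Set*
$$
\tilde\beta=\beta+\gamma,\quad\tilde L=L_{\tilde\beta},\quad\mathbf Q=[Q_{\tilde\beta}]_\lambda,\quad V=U-\mathbf Q,\quad e=i\dot U+\tilde LU-f(U).
$$

(a) *$|(t\partial_t)^j\gamma|\lessapprox b$ for all $j$, and $|\frac d{dt}P(U)|\lessapprox b^2/t$.*

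(b) *On $\mathcal I$,*
$$
|\mathsf DV|\lesssim\frac\lambda t\log\Big(2+\frac{|w|}{\lambda^2}\Big),\qquad|\mathsf D\partial_sV|\lessapprox\frac{\mathfrak l\,q}t,\qquad|\mathsf De|\lessapprox\frac{\mathfrak l\,b\,q}t .
$$

(c) *$\|V\|\lesssim\eta$, and $\|t\dot V\|+\|(1-\zeta_1)U\|_{H^3}+\|(1-\zeta_1)\dot U\|+\|e\|=o(1)$.*

(d) *For $e'\in\{e,t\dot e\}$, we have $\|e'\|_{4/3}\lessapprox b^{3/2}$ and $\int|e'|q\lessapprox b^2$.*

*Proof.* **Step 1: the inner corrector.** Let $Q_\infty=\sqrt{1-\beta^2}\,w^{-a_+}\bar w^{-a_-}$ and $\alpha=\int f(Q)$. Letting $\lambda\to0$ in $\lambda^{-1}[Q]_\lambda=L^{-1}(\lambda^{-1}f([Q]_\lambda))$ gives
$$
Q_\infty=\int_0^\infty H_\tau\,d\tau,\qquad H_\tau=\alpha e^{-\tau L}\delta_0=\tau^{-2}H_1(w/\tau).
$$
In particular $\alpha\ne0$. Define
$$
G(w)=\int_0^\infty\tau\big(H_\tau(w)-H_\tau(0)\mathbf 1_{\tau>1}\big)d\tau .
$$
Then $LG=Q_\infty$ and $G(w/\sigma)=G(w)+H_1(0)\log\sigma$.

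We claim that there are a smooth function $S$ and a constant $k_0\in\mathbb C$ such that, with $S_\infty=k_0-iG$,
$$
\mathcal LS=2i\Lambda Q,\qquad|w|^k|\nabla^k(S-S_\infty)|\lesssim|w|^{-1}\log^2|w|\quad\text{for }|w|\ge2.\tag{4.1}
$$
Let $G^\flat=(1-\zeta(|w|))G$. Since $2\Lambda Q=-Q_\infty+O(|w|^{-2})$, the function $F=2i\Lambda Q+\mathcal L(iG^\flat)$ is $O(|w|^{-2}\log|w|)$ at infinity, and so are its derivatives $|w|^k\nabla^kF$. Writing $S=k_0-iG^\flat+\tilde S$, we must solve
$$
\mathcal L\tilde S=F+f'(Q)k_0\in L^{4/3}.
$$
We have $\langle f'(Q)k_0,K_j\rangle=\operatorname{Re}(\bar k_0\int LK_j)$, and $\int LK_j$ equals $i\alpha$, $-\alpha/2$, $0$ for $j=1,2,3$. So a suitable $k_0$ makes the right side orthogonal to $K_1$ and $K_2$. It is orthogonal to $K_3$ as well, because $\langle F,K_3\rangle=2\langle\Lambda Q,D_sQ\rangle=0$ by the scale invariance of $P$.

Lemma 2.1 now gives a radial solution $\tilde S\in\dot H^1$. Interior estimates on dyadic annuli show that it is smooth and $O(|w|^{-1/2})$. Hence $L\tilde S=O(|w|^{-2}\log|w|)$. Convolution with $Q_\infty/\alpha$ gives $\tilde S=O(|w|^{-1}\log^2|w|)$, and interior estimates bound the derivatives. This proves (4.1).

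**Step 2: a linear wave with the same asymptotics.** The function
$$
W_1=\nu\int_0^\infty\varrho(t-i\tau)H_\tau\,d\tau
$$
solves $(i\partial_t+L)W_1=0$ for $w\ne0$. Let $\mathcal R=\varrho(t-i\tau)-\varrho(t)+i\tau\varrho'(t)$. Then $|(t\partial_t)^j\mathcal R|\lesssim\tau^2(t+\tau)^{-1/4}$, and we have the identity
$$
W_1=\lambda Q_\infty-i\dot\lambda\,G(w/t)+\nu H_1(0)\Gamma(t)+\nu\int_0^\infty\mathcal R\,\big(H_\tau(w)-H_\tau(0)\big)d\tau,
$$
where $\Gamma(t)=\int_0^\infty(\mathcal R-i\tau\varrho'(t)\mathbf 1_{\tau>t})\tau^{-2}d\tau$.

Integrate by parts twice and rotate the contour to $\tau=it\sigma$. For some constant $C_0$,
$$
\Gamma=C_0\varrho'+it\int_0^\infty\varrho''(t+t\sigma)\log\sigma\,d\sigma,\qquad\Gamma'=C_0\varrho''+\frac{i\varrho'}t+it\int_0^\infty\varrho'''(t+t\sigma)\log\sigma\,d\sigma .
$$
So $\Gamma$ extends holomorphically to $|\arg t|<3\pi/2$. There it decays rapidly at infinity and satisfies $|\Gamma'|\lesssim|t|^{-1/4}$. Define
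$$
\Theta(t)=\varrho'(t)\Big(k_0-iH_1(0)\log\frac{\nu^2\varrho(t)^2}t\Big)-H_1(0)\Gamma(t),\qquad W=W_1+\nu\,\Theta\Big(t+\frac{iw}{1-\beta}\Big).
$$
The logarithm equals $2\log\nu+\frac52\log t-2t^{1/4}$, so $\Theta$ is holomorphic in the same sector. The argument of $\Theta$ lies in the closed upper half-plane. Since $LF(w)=-(1-\beta)F'(w)$ for holomorphic $F$, we have $(i\partial_t+L)W=0$ for $w\ne0$.

By the choice of $\Theta$, for $|w|\le3\kappa t$,
$$
W=\lambda Q_\infty+\dot\lambda S_\infty(w/\lambda^2)+R,\qquad|\mathsf DR|\lesssim\frac{\lambda|w|}{t^2}(\ell+\mathfrak l).\tag{4.2}
$$
Here we used $|H_\tau(w)-H_\tau(0)|\lesssim\tau^{-2}\min(1,|w|/\tau)$, its analogues for derivatives, and the mean value theorem for $\Theta$.

For $|w|\ge\kappa t/2$, let $\mathfrak d=|w-i(1-\beta)t|$. If $\partial^n$ is a derivative in $(t,r,s)$ of order $n\ge1$, then for every $N$,
$$
|\partial^nW|\lesssim\eta\,\mathfrak d^{\frac34-n}\log(2+\mathfrak d^{-1})\langle w\rangle^{-N},\qquad|W|\lesssim\eta|w|^{\frac34}\log(2+|w|^{-1})\langle w\rangle^{-N}.\tag{4.3}
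$$
The first bound follows by differentiating the two terms of $W$. For $|w|\le1$, the second follows from the first and (4.2) by integration along rays. For $|w|\ge1$ it is immediate.

**Step 3: the far field.** On $\{0\le t\le1,\ |w|\ge t\}$, let $\mathcal S^m$ be the class of functions satisfying
$$
|\partial^nh|\lesssim|w|^{m-n}\log^C(2+|w|^{-1})\langle w\rangle^{-N}\qquad\text{for all }n,N.
$$
Then $W\in\eta\mathcal S^{3/4}$, and $L$ maps $\mathcal S^m$ to $\mathcal S^{m-1}$. Set
$$
B_0=0,\qquad B_{k+1}=i\int_0^t\big(LB_k-f(W+B_k)\big)dt' .
$$
By induction, $B_{k+1}-B_k\in\eta^3t^{k+1}\mathcal S^{9/4-k}$. Put $O=W+(1-\zeta(|w|/t))B_4$ and $e_O=(i\partial_t+L)O-f(O)$.

- For $|w|\ge2t$, we have $e_O=i\partial_t(B_4-B_5)\in\eta^3t^4\mathcal S^{-7/4}$.
- For $\kappa t/2\le|w|\le2t$, we have $|e_O|\lessapprox\lambda^3/t^3$. Applying $t\partial_t$ or $t\nabla$ costs at most a factor $(t/\mathfrak d)^{1/4}\log(2+t/\mathfrak d)$.

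**Step 4: gluing.** Let $\gamma$ be any function satisfying the first bound of (a), and let $s_1=\int_0^t\gamma$. Define
$$
U=\zeta_0\big(\mathbf Q+\dot\lambda S(w/\lambda^2)+R\big)+(1-\zeta_0)\,O(t,r,s-s_1).
$$
On $\mathcal I$ we have $V=\dot\lambda S(w/\lambda^2)+R$, which does not depend on $\gamma$. The bounds on $V$ in (b) follow from (4.1) and (4.2), because $\ell|w|/t\lesssim\log(2+|w|/\lambda^2)$ on $\mathcal I$.

Using the equations for $S$, $S_\infty$ and $W$, we compute on $\mathcal I$
$$
\begin{aligned}e={}&i\partial_t\big(\mathbf Q-[Q]_\lambda\big)+i\partial_t\big(\dot\lambda(S-S_\infty)(w/\lambda^2)\big)-\gamma D_sV\\&-\big(f(\mathbf Q+V)-f(\mathbf Q)-f'([Q]_\lambda)\dot\lambda S(w/\lambda^2)\big).\end{aligned}
$$
The last bracket is bounded by a constant times
$$
|\gamma|q^2|\dot\lambda S(w/\lambda^2)|+q^2|R|+q|V|^2+|V|^3 .
$$
Thus each term is $\lessapprox\mathfrak l\,bq/t$, also after applying $\mathsf D$. This proves (b). The same computation applies to the inner expression on the whole support of $\zeta_0$.

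The shift by $s_1$ converts $L$ into $\tilde L$, so the error of the outer expression is the translate of $e_O$. Where $0<\zeta_0<1$, the two expressions differ by $\lessapprox b\lambda/t$, also after applying $\mathsf D$. This follows from (4.1), (4.2) and $|s_1|\lessapprox bt$. So $|\mathsf De|\lessapprox\lambda^3/t^3$ there.

Integrating these pointwise bounds gives (d). Together with (4.2) and (4.3), they give (c) and the regularity of $U$. Indeed, each horizontal derivative costs a factor $|w|^{-1/2}$ or $\mathfrak d^{-1/2}$. The singularities $|w|\log|w|$ and $\mathfrak d^{3/4}\log\mathfrak d$ therefore belong locally to $H^3$.

**Step 5: the choice of the speed.** We have $\frac d{dt}P(U)=2\langle e,\partial_sU\rangle$, and the pointwise bounds above give
$$
|\langle e,\partial_sU-\zeta_1\partial_s\mathbf Q\rangle|\lessapprox b^2/t .
$$
Since $\partial_s\mathbf Q$ lies in the kernel of $\tilde L-f'(\mathbf Q)$,
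$$
\begin{aligned}\langle e,\zeta_1\partial_s\mathbf Q\rangle={}&\tfrac12p'(\tilde\beta)\dot\gamma-\langle i\dot{\mathbf Q},(1-\zeta_1)\partial_s\mathbf Q\rangle+\langle V,[\tilde L,\zeta_1]\partial_s\mathbf Q\rangle\\&+\big\langle i\dot V-f(\mathbf Q+V)+f(\mathbf Q)+f'(\mathbf Q)V,\ \zeta_1\partial_s\mathbf Q\big\rangle .\end{aligned}
$$
Each of the last three terms is $\lessapprox b/t$, and changes by $\lessapprox b^2/t$ when $\gamma$ is replaced by $0$. Let $e^0$ be the error corresponding to $\gamma=0$. Define $\gamma$ by
$$
\tfrac12p'(\beta)\dot\gamma=-\langle e^0,\zeta_1\partial_s[Q]_\lambda\rangle,\qquad\gamma(0)=0 .
$$
By (b) for $e^0$, this function satisfies the first bound of (a). The preceding computation gives the second. ∎

### 4.2 Modulation

Fix $t_0\in(0,1)$ and consider the $H^3$ solution of (1.1) equal to $U(t_0)$ at time $t_0$. Write it as $u(t,r,s+\sigma(t))$, with $\sigma(t_0)=0$ and $\dot\sigma=\tilde\beta+m$, and set $v=u-U$.

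Let $\mathbf K_j=[K_j]_\lambda$ and $\mathbf Y_j=\lambda^{-2}[Y_j]_\lambda$, both taken at speed $\tilde\beta$. Let $\tilde{\mathcal L}=\tilde L-f'(\mathbf Q)$. We choose $\sigma$, by the implicit function theorem, so that $\langle v,\mathbf Y_3\rangle=0$. Decompose
$$
v=\mathbf k+\phi,\qquad\mathbf k=c_1\mathbf K_1+c_2\mathbf K_2,\qquad c_j=\langle v,\mathbf Y_j\rangle .
$$
Put $n_1=f(u)-f(U)$, $n_2=n_1-f'(U)v$ and $N=\tilde Lv-n_1$. Then
$$
\partial_tv=i(N+e)-m\,\partial_su.\tag{4.4}
$$

**Proposition 4.2.** *Let $\theta=b^{29/20}$. If $\delta>0$ is small, and then $\nu$ is small, the solution exists on $[t_0,1]$ for every $t_0$, and*
$$
\|\phi\|\le\theta,\qquad|c|\le\theta/\sqrt{b\ell},\qquad\|\phi\|_{\dot H^3}\le\delta.\tag{4.5}
$$

We assume (4.5) on an interval starting at $t_0$ and improve each bound by a factor $2$. Since (4.5) and the conservation of mass control the $H^3$ norm, the proposition then follows by continuity. Terms $o(\cdot)$ may depend on $\delta$, but constants multiplying $\delta$ do not.

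**Consequences of (4.5).** First,
$$
\sqrt b\,\|v\|=o(\theta),\qquad\|v\|^2=o(\theta),\qquad\|v-\zeta_1\mathbf k\|\le(1+o(1))\theta.\tag{4.6}
$$
The last bound holds for any fixed cutoff at scale $|w|\sim t$ in place of $\zeta_1$.

Call a function $V'$ *minor* if $\|V'\|_4=o(1)$ and $|V'|\lesssim\frac\lambda t\log(2+|w|/\lambda^2)$ on $\mathcal I$. For example, $V$ and $t\dot V$ are minor. For such a function,
$$
\|V'(q+|V|)q\|_{L^{4/3}(\mathcal I)}\lesssim b.\tag{4.7}
$$
Split $v$ into $\zeta_1\mathbf k$ and $v-\zeta_1\mathbf k$. Use pointwise bounds for the first part and (4.6) for the second. This gives
$$
\int|V'|(q+|V|+|v|)|v|^2=o(\theta^2),\qquad\|V(q+|V|)v\|_{4/3}=o(\theta),\tag{4.8}
$$
$$
|\langle D_sV,v\rangle|+|\langle tD_s\dot V,v\rangle|=o(\theta).\tag{4.9}
$$
Since $N=\tilde{\mathcal L}\phi-(f'(U)-f'(\mathbf Q))v-n_2$, we get $\|N+e\|_{\dot H^{-1}}\lesssim\theta$. We also have $\|\mathbf Y_j\|\lesssim\lambda^{-2}$ and $\langle\partial_su,\mathbf Y_j\rangle=\lambda^{-2}(\delta_{j3}+o(1))$. Pairing (4.4) with $\mathbf Y_j$ therefore gives
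$$
|m|+\lambda^2|\dot c|\lesssim\theta.\tag{4.10}
$$
Momentum is conserved, so $|P(u)-P(U)|\lessapprox b^2$ by (a). Expanding and using (4.6) and (4.9), we find
$$
\langle D_s\mathbf Q,\phi\rangle=\langle D_s\mathbf Q,v\rangle=o(\theta).\tag{4.11}
$$

**Improvement of the bound on $c$.** For $j=1,2$, set $y_j=\lambda^{-1}\langle iv,\zeta_1\mathbf K_j\rangle$. At infinity, $K_1$ and $K_2$ equal $iQ_\infty$ and $-\frac12Q_\infty$ up to $O(|w|^{-2})$. Moreover $\int\zeta_1|\mathbf Q|^2\asymp\lambda^2\ell$. Hence
$$
\lambda\ell|c|\lesssim|y|+\sqrt t\,\theta .
$$
By (4.4),
$$
\dot y_j=\lambda^{-1}\langle-N-e+mD_su,\zeta_1\mathbf K_j\rangle+\langle iv,\partial_t(\lambda^{-1}\zeta_1\mathbf K_j)\rangle .
$$
The first pairing is $O(\sqrt b\,\theta)$, for the following reasons.

- We have $\langle\tilde{\mathcal L}v,\zeta_1\mathbf K_j\rangle=\langle\phi,[\tilde L,\zeta_1]\mathbf K_j\rangle=O(\sqrt b\,\theta)$.
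- The terms of $N$ containing $V$ contribute $O(b\|v\|)$, by (4.7).
- The remaining nonlinear terms contribute $O(b^2|c|^2+\|v\|\theta+\|v\|^3)$, by (2.3).
- The term $e$ contributes $\lessapprox b^2$.
- Since $\langle D_s\mathbf Q,\mathbf K_j\rangle=0$, we have $|\langle D_su,\zeta_1\mathbf K_j\rangle|\lessapprox b+\|v\|$.

Next, $(w\cdot\nabla+1)K_j=O(\langle w\rangle^{-2})$. It follows that
$$
|\partial_t(\lambda^{-1}\zeta_1\mathbf K_j)|\lesssim\big(q^2/t+|\dot\gamma|q/\lambda\big)\mathbf 1_{\mathcal I}.
$$
So the second pairing is $O(\lambda|c|/t+\theta/\sqrt t)$.

Altogether $|\dot y|\lesssim\theta/\sqrt t$ and $|y|\lesssim\sqrt t\,\theta$. Therefore $|c|\lesssim\theta/(\sqrt b\,\ell)$, which improves the second bound in (4.5).

### 4.3 The energy estimate

Let $\chi$ be a smooth function of $|w|/t$ with values in $[0,1]$. We require that it equal $1$ near $0$, vanish for $|w|\ge\delta t$, and satisfy $|w|^k|\nabla^k\chi|\le\delta$ for $k=1,2,3$. A logarithmic cutoff has these properties. Set
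$$
A_0=w\cdot\nabla+1,\qquad A=\chi A_0\chi=\chi^2w\cdot\nabla+h,\qquad h=\chi^2+\chi\,w\cdot\nabla\chi .
$$
The operator $A$ is antisymmetric. With $\Phi=\frac14|U+v|^4-\frac14|U|^4-\operatorname{Re}(f(U)\bar v)$, define
$$
\mathcal F=\tfrac12\langle\tilde Lv,v\rangle-\int\Phi+\langle e,v\rangle-\omega\mathcal V,\qquad\mathcal V=\tfrac12\langle iAv,v\rangle .
$$

**Lower bound.** If $g_1,g_2$ are supported in $|w|\le\delta t$, then (2.2) and the boundedness of $\partial_s:\dot H^1\to\dot H^{-1}$ give
$$
|\langle iA_0g_1,g_2\rangle|\lesssim\delta t\,\|g_1\|\|g_2\|.\tag{4.12}
$$
Also $|A\mathbf k|\le C_\delta|c|\lambda q^2+C_\delta|c|\,q\,\mathbf 1_{|w|\asymp t}$, where the last region depends on $\delta$. Therefore
$$
\omega|\mathcal V|\le(C\delta+o(1))\theta^2 .\tag{4.13}
$$
By (2.3), the cubic term satisfies
$$
\langle f''(\mathbf Q)(v,v),v\rangle=O(\|v\|^2\theta)=o(\theta^2).\tag{4.14}
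$$
Inserting the weight $h$ adds only $O(C_\delta b^2|c|^3)=o(\theta^2)$. By (d), $\langle e,v\rangle=o(\theta^2)$. Using (4.8), (4.11) and Lemma 2.1, we conclude that
$$
\mathcal F\ge\tfrac{c_*}2\|\phi\|^2-(C\delta+o(1))\theta^2.\tag{4.15}
$$

**Time derivative.** The function $\Phi$ is homogeneous of degree four in $(U,v)$, with partial gradients $n_2$ and $n_1$. The field $\chi^2w\cdot\nabla$ has divergence $2h$. Hence
$$
\big\langle n_2,(A-\tfrac h2)U\big\rangle+\big\langle n_1,(A-\tfrac h2)v\big\rangle=0 .
$$
Scaling gives $\langle\tilde Lg,A_0g\rangle=\frac12\langle\tilde Lg,g\rangle$. Translation invariance gives $\langle N+e,\partial_su\rangle=\langle i\dot U,\partial_su\rangle$. With these three identities, (4.4) yields
$$
\dot{\mathcal F}=-\tfrac\omega2\langle\tilde{\mathcal L}\chi v,\chi v\rangle+R_1+R_2+R_3+R_4-mR_5,
$$
where
$$
\begin{aligned}
R_1&=\omega\langle[\tilde L,\chi]v,A_0\chi v\rangle-\omega\langle iA_0\chi v,\dot\chi v\rangle-\dot\omega\mathcal V,\\
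R_2&=\tfrac\omega2\big(\langle n_1,hv\rangle-\langle f'(\mathbf Q)\chi v,\chi v\rangle\big),\\
R_3&=-\tfrac{\dot\gamma}2P(v)-\big\langle n_2,\dot U+\omega(A-\tfrac h2)U\big\rangle,\\
R_4&=\langle\dot e+\omega Ae,v\rangle,\\
R_5&=\tfrac12\tfrac d{dt}P(U)+\langle D_s\dot U+\omega AD_sU,v\rangle-\omega\langle iAv,\partial_sv\rangle .
\end{aligned}
$$

*The main term.* By (4.11) and (4.6), $\langle D_s\mathbf Q,\chi v\rangle=o(\theta)$. Since $\omega>0$, (2.4) bounds the main term from above by $o(\theta^2/t)$. This is where the direction of time matters.

*The term $R_1$.* On the support of $\nabla\chi$, (4.6) lets us replace $v$ by a function of norm $(1+o(1))\theta$. We have $[\tilde L,\chi]v=-2r\nabla\chi\cdot\nabla v+(\tilde L\chi)v$. The first part is estimated by the Cauchy–Schwarz inequality and (2.2).

For the second part, write $A_0=s\partial_s+r\partial_r+1$. The function $s\tilde L\chi$ is a multiplier of norm $O(\delta)$ on $\dot H^1$, which handles $s\partial_s$. Hardy's inequality handles $r\partial_r+1$. Together with (4.12) and (4.13), this gives $|R_1|\le(C\delta+o(1))\theta^2/t$.

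*The term $R_2$.* It is $o(\theta^2/t)$ by (4.8), (4.14) and $\|v\|^4=o(\theta^2)$. We also use that $h-\chi^2$ is supported where the $L^4$ norm of $\mathbf Q$ is $o(1)$.

*The term $R_3$.* Let $\mathbf Q'=[\partial_\beta Q_{\tilde\beta}]_\lambda$. Then $\dot{\mathbf Q}=-\omega\Lambda\mathbf Q+\dot\gamma\mathbf Q'$, and $A-\frac h2=\Lambda$ where $\chi=1$. Hence
$$
\dot U+\omega(A-\tfrac h2)U=\dot\gamma\mathbf Q'+V'/t
$$
with $V'$ minor. By (4.8), $V'$ contributes $o(\theta^2/t)$.

Differentiating $\mathcal L_\beta K=0$ in $\beta$ gives $P(\mathbf k)+\langle f''(\mathbf Q)(\mathbf k,\mathbf k),\mathbf Q'\rangle=0$. So the terms containing $\dot\gamma$ are bounded by $C|\dot\gamma|(\|v\|\theta+\|v\|^3)=o(\theta^2/t)$.

*The term $R_4$.* By (b) and (d), $t|R_4|\lessapprox b^{3/2}\theta+b^2|c|$, so $R_4=o(\theta^2/t)$.

*The term $R_5$.* By (4.10), it suffices to show that $R_5=o(\theta/t)$. The first term is controlled by (a). The third equals $-\frac\omega2\langle i[A,\partial_s]v,v\rangle$, which is $O(C_\delta\|v\|^2/t)$ by (2.2).

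In the second term, the contribution of $V$ is controlled by (4.9) and by the bound on $\partial_sV$ in (b). The contribution of $\mathbf Q$ is
$$
\big\langle-\tfrac\omega2D_s\mathbf Q+\dot\gamma D_s\mathbf Q'+\omega(A-A_0)D_s\mathbf Q,\ v\big\rangle .
$$
It is $o(\theta/t)$ by (4.11), (4.6) and $\|(A-A_0)D_s\mathbf Q\|_{4/3}\le C_\delta\sqrt b$.

We have shown that $\dot{\mathcal F}\le(C\delta+o(1))\theta^2/t$. Since $\mathcal F(t_0)=0$ and $\int_0^t\theta^2\,dt'/t'\lesssim\theta^2$, (4.15) gives $\|\phi\|^2\le(C\delta+o(1))\theta^2$. This improves the first bound in (4.5).

### 4.4 Propagation of regularity

Set $\mu=\theta/\lambda^2\asymp\nu^{9/10}t^{1/8}$. The exponent of $\theta$ was chosen so that $\int_0^1\mu\,dt/t=o(1)$. By (4.5) and interpolation,
$$
\|v\|_\infty\lesssim\sqrt\theta/\lambda,\qquad\|v^2\|\lesssim\theta/\lambda,\qquad\|v^3\|\lesssim\mu\sqrt\theta,\qquad|c|/\lambda+|c|/t=o(1).
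$$
By (2.2) and Proposition 4.1, multiplication on $\dot H^1$ has norm

- $O(\lambda^{-1})$ for $U$ and $\mathbf Q$, and $O((\lambda t)^{-1})$ for $\zeta_1\dot U$;
- $o(1)$ for $V$, and $\lessapprox\lambda/t$ for $\zeta_1V$ and $\zeta_1t\dot V$.

Define
$$
\Xi=i(\tilde Lu-f(u)),\qquad\mathbf k'=c_1\dot{\mathbf K}_1+c_2\dot{\mathbf K}_2,\qquad\Omega=\dot U+\mathbf k',\qquad\psi=\Xi-\zeta_1\Omega .
$$
Then $\psi=i(N+e)+(1-\zeta_1)\dot U-\zeta_1\mathbf k'$. Also $N=\tilde L\phi-f'(U)\phi-(f'(U)-f'(\mathbf Q))\mathbf k-n_2$. The bounds above give
$$
\|\psi-i\tilde L\phi\|=o(1),\qquad\text{so that }\|\psi\|\lesssim\delta.\tag{4.16}
$$
Moreover, $\zeta_2\psi=\zeta_2(i(N+e)-\mathbf k')$ is $O(\theta)$ in $\dot H^{-1}$. By interpolation,
$$
\|q\psi\|_2^2\lesssim\lambda^{-2}\|\zeta_2\psi\|_2^2+b\|\psi\|^2\lesssim\mu+b.\tag{4.17}
$$

Differentiate in time the equations for $u$ and $U$ and the identity $\tilde{\mathcal L}\mathbf K_j=0$. The last one gives $\tilde{\mathcal L}\mathbf k'=f''(\mathbf Q)(\mathbf k,\dot{\mathbf Q})+\dot\gamma D_s\mathbf k$. We obtain
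$$
\partial_t\psi=i(\tilde L-f'(u))\psi-m\partial_s\psi+\zeta_1F_1+F_2,
$$
where
$$
\begin{aligned}
F_1={}&-i\big((f'(u)-f'(U))\dot U-f''(\mathbf Q)(\mathbf k,\dot{\mathbf Q})\big)-i(f'(u)-f'(\mathbf Q))\mathbf k'+i\dot e-\partial_t\mathbf k',\\
F_2={}&(i[\tilde L,\zeta_1]-\dot\zeta_1)\Omega-m\partial_s(\zeta_1\Omega)-\dot\gamma\partial_s\phi-\dot\gamma(1-\zeta_1)\partial_s(U+\mathbf k).
\end{aligned}
$$
In the first bracket of $F_1$, the term linear in $\mathbf k$ and free of $V$ cancels. The multiplier bounds, (b) and (4.10) then give
$$
\|\zeta_1F_1\|\lesssim\frac{\theta+\|v\|^2+\ell^C(b|c|+b^2)}{\lambda^2t}\lesssim\frac\mu t .
$$
In $F_2$, the first term has norm $\lessapprox\lambda t^{-5/2}\asymp\nu t^{-3/4}$. The second has norm $O(\mu/t)$, by (4.10) and (b). The last two have norm $\lessapprox b/t$, by (4.5) and (c). Thus the time integral of $\|\zeta_1F_1+F_2\|$ is $o(1)$.

Let $\mathcal X=\frac12\langle(\tilde L-f'(u))\psi,\psi\rangle$. The terms containing $m$ cancel in its derivative, by translation invariance, and
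$$
\dot{\mathcal X}=\langle(\tilde L-f'(u))\psi,\zeta_1F_1+F_2\rangle-\tfrac{\dot\gamma}2P(\psi)-\tfrac12\langle f''(u)(\Xi,\psi),\psi\rangle .
$$
This identity is justified by spectral regularization, since $\psi$, $f'(u)\psi$ and the source all belong to $\dot H^1$.

Now $\Xi=\psi+\zeta_1\Omega$, and $|\zeta_1\Omega|\lesssim(q+|V|+t|\dot V|)\mathbf 1_{\mathcal I}/t$. On $\mathcal I$, the functions $V$ and $t\dot V$ have $L^4$ norm $\lessapprox\sqrt b$. By (4.17), the last term of $\dot{\mathcal X}$ is therefore $O(\delta^3+(\mu+b^{1/3})/t)$.

By (4.16), $\mathcal X(t_0)=o(1)$, so $\mathcal X\le C\delta^3+o(1)$ on our interval. By (4.17), $\|\psi\|^2\lesssim\mathcal X+o(1)$. Using (4.16) again,
$$
\|\phi\|_{\dot H^3}\le C\delta^{3/2}+o(1)\le\delta/2 .
$$
Proposition 4.2 is proved. ∎

### 4.5 Weak convergence and uniqueness

Let $t_0\to0$. The solutions of Proposition 4.2 are bounded in $H^3$ on compact subsets of $(0,1]$, and the functions $\sigma$ are uniformly Lipschitz. A subsequence converges weakly to a solution of (1.1), which belongs to $\mathcal C((0,1],H^3)$ by Duhamel's formula. By (4.5), (a) and (c), this solution is within $C\eta$ of a vertical translate of $[Q]_{\lambda(t)}$, for all $t\in(0,1]$.

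The map $u\mapsto\bar u(1-t,r,-s)$ preserves (1.1) and fixes $Q$. Apply it, then dilate and translate so that the initial profile is $Q$. Since $\lambda(1)=\nu\exp(-1)$, the resulting solution $u$ is defined on $[0,T)$ with $T=\exp(2)\,\nu^{-2}$. Its scale is $\varrho(1-t/T)/\varrho(1)\asymp(1-t/T)^{7/4}$. Choose $\nu$ so that $C\nu|\log\nu|=\varepsilon$. Then $T\lesssim\varepsilon^{-2}\log^2(1/\varepsilon)$, which proves the first part of Theorem 1.3.

Let $\tilde u$ be an admissible solution with the same data, let $g=\tilde u-u$, and fix $T'<T$. On $[0,T']$, $g$ is bounded in $\dot H^1$, $\partial_tg$ is bounded in $\dot H^{-1}$, and $g(0)=0$. Hence $g\in\mathcal C([0,T'],L^2)$.

We denote by $C'$ constants depending on $\sup_{[0,T']}\|u\|_{H^3}$. Since $\|\tilde u\|\le\|Q\|+\delta_*$ and $\|u\|\ge\|Q\|-\varepsilon$,
$$
\|g\|^2\le C(\delta_*+\varepsilon)+C'\|g\|_2 .
$$
Expanding $E_0(u+g)\le E_0(u)$ gives, as long as $\|g\|_2\le1$,
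$$
\|g\|^2\le C'\|g\|_2+C\|g\|^4 .
$$
While $\|g\|_2$ is small, the first inequality lets us absorb the last term of the second. So $\|g\|^2\le C'\|g\|_2$. Therefore
$$
\frac d{dt}\|g\|_2^2\lesssim\int\big(|u|^2|g|^2+|u||g|^3\big)\le C'\big(\|g\|_2^2+\|g\|_2\|g\|_4^2\big)\le C'\|g\|_2^2 .
$$
By Gronwall's lemma and continuity, $g=0$ on $[0,T')$, and hence on $[0,T)$.

As $t\to T$, the concentrating profile tends weakly to zero. The weak continuity of $\tilde u$ gives $\|\tilde u(T)\|\le\varepsilon$. Theorem 1.3 is proved. ∎

## 5 Appendix: Identification of $Q_\beta$ with the ground state

Let $\tilde Q_\beta$ be the ground state of [6, 7], normalized by $L_\beta\tilde Q_\beta=f(\tilde Q_\beta)$. By [6], after applying symmetries, $\tilde Q_\beta/\sqrt{1-\beta}\to\sqrt2/(1+w)$ in $\dot H^1$ as $\beta\to1$. The function $Q_\beta/\sqrt{1-\beta}$ has the same limit in $L^4$. Hence $\tilde Q_\beta=Q_\beta(1+h)$ with $\|h\|_{L^4(\mathbb S^3)}\to0$.

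The kernel of the form $\mathcal B$ of Lemma 2.1 consists of the functions
$$
i\tau+a_+\,\mathbf c\cdot\xi+a_-\,\overline{\mathbf c\cdot\xi},\qquad\tau\in\mathbb R,\ \mathbf c\in\mathbb C^2 .
$$
It has a five-dimensional limit as $\beta\to1$. The implicit function theorem therefore applies uniformly in $\beta$. After a further symmetry, $h$ is orthogonal to this kernel in $L^2(\mathbb S^3)$.

Test the equation for $h$ against $h-2\operatorname{Re}h_{00}$. The block estimates in Lemma 2.1 are uniform in $\beta$, and $\mu_{jk}\ge(j+1)(k+1)$. With the Sobolev inequality on $\mathbb S^3$ [4], we get
$$
\|h\|_4^2\lesssim\|h\|_4^3+\|h\|_4^4
$$
uniformly in $\beta$. So $h=0$ for $\beta$ near $1$.

## References

[1] H. Bahouri, P. Gérard, C.-J. Xu. Espaces de Besov et estimations de Strichartz généralisées sur le groupe de Heisenberg. *J. Anal. Math.* 82 (2000).

[2] V. Fischer, M. Ruzhansky. *Quantization on Nilpotent Lie Groups.* Birkhäuser, 2016.

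[3] G. B. Folland. Subelliptic estimates and function spaces on nilpotent Lie groups. *Ark. Mat.* 13 (1975).

[4] G. B. Folland, E. M. Stein. Estimates for the $\bar\partial_b$ complex and analysis on the Heisenberg group. *Comm. Pure Appl. Math.* 27 (1974).

[5] R. L. Frank, E. H. Lieb. Sharp constants in several inequalities on the Heisenberg group. *Ann. of Math.* 176 (2012).

[6] L. Gassot. Radially symmetric traveling waves for the Schrödinger equation on the Heisenberg group. *Pure Appl. Anal.* 2 (2020).

[7] L. Gassot. On the orbital stability of a family of traveling waves for the cubic Schrödinger equation on the Heisenberg group. arXiv:1909.07071.

[8] M. Grillakis, J. Shatah, W. Strauss. Stability theory of solitary waves in the presence of symmetry, I. *J. Funct. Anal.* 74 (1987).

[9] J. Jendrej. Construction of two-bubble solutions for the energy-critical NLS. *Anal. PDE* 10 (2017).

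[10] J. Jendrej, A. Lawrie, C. Rodriguez. Dynamics of bubbling wave maps with prescribed radiation. *Ann. Sci. Éc. Norm. Supér.* 55 (2022).

[11] T. Kim. Smooth radial quantized Type II blow-up for the three-dimensional energy-critical nonlinear Schrödinger equation. arXiv:2610.26127.

[12] J. Krieger, W. Schlag, D. Tataru. Renormalization and blow up for charge one equivariant critical wave maps. *Invent. Math.* 171 (2008).

[13] F. Merle. Construction of solutions with exactly $k$ blow-up points for the Schrödinger equation with critical nonlinearity. *Comm. Math. Phys.* 129 (1990).

[14] F. Merle, P. Raphaël, I. Rodnianski. Blowup dynamics for smooth data equivariant solutions to the critical Schrödinger map problem. *Invent. Math.* 193 (2013).

[15] G. Perelman. Blow up dynamics for equivariant critical Schrödinger maps. *Comm. Math. Phys.* 330 (2014).

[16] P. Raphaël, J. Szeftel. Existence and uniqueness of minimal blow-up solutions to an inhomogeneous mass critical NLS. *J. Amer. Math. Soc.* 24 (2011).

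[17] T. Schmid. Blow up dynamics for the 3D energy-critical nonlinear Schrödinger equation. arXiv:2308.01883.

[18] J. Shatah. Stable standing waves of nonlinear Klein–Gordon equations. *Comm. Math. Phys.* 91 (1983).

[19] M. Struwe. On uniqueness and stability for supercritical nonlinear wave and Schrödinger equations. *Int. Math. Res. Not.* (2006).
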